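\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}

\title[Blocks of partition numbers]{Blocks of consecutive partition numbers modulo $m$ and the complexity of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
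We show that for every $m\geq 2$, the number of distinct blocks of $N$ consecutive values of the partition function modulo $m$ grows faster than every multiple of $N$. The same is proved for the coefficients of every meromorphic modular form which is non-constant modulo a prime.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let us first review what is known about the partition function modulo an integer. The number $p(n)$ of partitions of $n$ has the generating function
\[
P(q):=\sum_{n=0}^\infty p(n)q^n=\prod_{n=1}^\infty\frac{1}{1-q^n}.
\]
Up to a power of $q$ this is a modular form, which accounts for Ramanujan's congruence $p(5n+4)\equiv0\pmod 5$ and for its analogues modulo all primes $\ell\geq5$, found by Ono \cite{Ono2000}. Apart from such congruences, the residues of $p(n)$ are expected to look random. The computations of Parkin and Shanks \cite{ParkinShanks} suggest, for instance, that $p(n)\bmod 2$ is a \emph{normal} sequence, so that each of the $2^N$ possible blocks of length $N$ occurs with frequency $2^{-N}$.

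Most of what has been proved concerns one value at a time. Kolberg \cite{Kolberg} showed that both parities occur infinitely often, and Ono \cite{Ono1996} and Radu \cite{Radu} extended this to every arithmetic progression. Lower bounds for the number of $n\leq X$ with $p(n)$ of a given parity long stayed near $\sqrt X$ (see \cite{BGS}), until Wang \cite{Wang} reached $X^{3/4}/(\log X\log\log X)$. Newman \cite{Newman} conjectured that every residue class modulo every $m$ is attained infinitely often; a proof for $\gcd(m,6)=1$ is given in the recent preprint \cite{NewmanSix}.

Much less is known about consecutive values. For a sequence $(a(n))_{n\geq0}$ with values in a finite set and $N,X\in\N$, let
\[
B(N,X):=\#\big\{\big(a(n),a(n+1),\dots,a(n+N-1)\big):0\leq n<X\big\},
\]
and let $B(N):=\sup_X B(N,X)$ be the \emph{block complexity} of the sequence. Since $p(n)\bmod m$ is not eventually periodic \cite{Newman}, the theorem of Morse and Hedlund \cite{MorseHedlund} gives $B(N)\geq N+1$. We know of no better bound in the literature. It leaves open whether the parity of $p(n)$ could be as simple, in this sense, as the Thue--Morse sequence.

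The parallel question for the digits of an irrational algebraic number was answered by Adamczewski and Bugeaud \cite{AdamczewskiBugeaud}, who deduced $B(N)/N\to\infty$ from the subspace theorem. This tool is not available for power series over a finite field, where even Roth's theorem fails \cite{Mahler}. Indeed, by the theorems of Christol \cite{Christol} and Cobham \cite{Cobham}, every algebraic power series has $B(N)=O(N)$. Voloch \cite{Voloch} and Thakur \cite{Thakur} proved that the $j$-function modulo a prime is transcendental, but there are uncountably many transcendental series with $B(N)=O(N)$.

In this paper, we settle the question for the partition function and for modular forms in general. We say that a sequence has \emph{superlinear complexity} if for every $C>0$ there exists $N_0$ such that
\begin{equation}\label{eqn:superlinear}
B(N,X)>CN\qquad\text{whenever }N\geq N_0\text{ and }X\geq N_0N.
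\end{equation}
This implies that $B(N)/N\to\infty$.

\begin{theorem}\label{thm:main}
Let $m\geq2$ be an integer and let $\ell$ be a prime.
\begin{enumerate}
\item The sequence $p(n)\bmod m$ has superlinear complexity.
\item Let $0\leq r<t$. Then $p(tn+r)\bmod m$ has superlinear complexity, unless $m\mid p(tn+r)$ for all $n\geq0$. This exception does not occur if $\gcd(m,6)>1$.
\item Let $f=\sum_n a(n)q^n\in\Z((q))$ be a meromorphic modular form of integral or half-integral weight on a subgroup of finite index in $\SL_2(\Z)$, with a multiplier of finite order. If $\ell\nmid a(n)$ for some $n\neq0$, then $(a(n)\bmod\ell)_{n\geq0}$ has superlinear complexity.
\end{enumerate}
\end{theorem}

\begin{remarks}\ 
\begin{enumerate}
\item Since $B(N,X)\leq\min(X,m^N)$, neither condition in \eqref{eqn:superlinear} can be dropped.
\item None of the sequences of superlinear complexity above is automatic in any base, Sturmian, or generated by a primitive substitution, because all of these have $B(N)=O(N)$ (see \cite[Chapter 10]{AlloucheShallit}).
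\item Theorem \ref{thm:main} is far from the expected value $B(N)=2^N$ for the parity of $p(n)$, and our proof gives no rate of growth for $B(N)/N$. In the generality of part (3) the growth need not be more than quadratic, since $\sum_{n\in\Z}q^{n^2}$ has $B(N)\leq N^2+N+1$.
\item All three parts follow from Theorem \ref{thm:classification}, which determines the series of linear complexity that are algebraic over $\F_\ell(q,j)$.
\end{enumerate}
\end{remarks}

The idea is as follows. A series with few blocks of length $N$ is a bilinear expression in boundedly many rational functions of degree $O(N)$ and boundedly many series with gaps $\gg N$. As $N\to\infty$, these two kinds of objects generate algebraically independent fields. For a modular series this yields a map from a product of two varieties to a curve of genus at least two. Such a map depends on only one factor, and both possibilities can be excluded. The bilinear expression comes from the standard analysis of special blocks (compare \cite{Ferenczi}). The auxiliary polynomial in the proof of independence is modelled on Mahler's method, in the form developed by Loxton and van der Poorten \cite{LoxtonvdP} and by Adamczewski and Faverjon \cite{AdamczewskiFaverjon}.

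Section \ref{sec:prelim} contains the facts that we need about periods of blocks, curves, and the $j$-function modulo $\ell$. In Section \ref{sec:limit} we construct the two fields and prove their independence. The classification and Theorem \ref{thm:main} are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is a finite field of characteristic $\ell$, and $\ord$ denotes the order of a Laurent series at $q=0$. We identify $F\in\F[[q]]$ with its sequence of coefficients and write $B_F$ for the corresponding function $B$.

\subsection{Blocks and their periods}

An integer $1\leq\pi\leq n$ is a \emph{period} of a block $w=(w_0,\dots,w_{n-1})$ if $w_{i+\pi}=w_i$ for $0\leq i<n-\pi$. We use the following well-known property of overlapping occurrences.

\begin{lemma}\label{lem:period}
Let $w$ be a block of length $n$ with least period $\pi$. If $w$ occurs in a sequence at positions $s$ and $s'$ with $0<s'-s\leq\frac n2$, then it also occurs at $s+\pi$ and at $s'-\pi$.
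\end{lemma}

\begin{proof}
The difference $s'-s$ is a period of $w$, so $\pi\leq s'-s\leq\frac n2$. The two occurrences therefore overlap in at least $\pi$ places, and the whole segment from $s$ to $s'+n-1$ has period $\pi$. The blocks of length $n$ at $s+\pi$ and $s'-\pi$ lie in this segment, and hence equal $w$.
\end{proof}

We also recall that there exist sequences of zeros and ones which are not eventually periodic and have $B(N)=N+1$ for all $N$. These are the \emph{Sturmian sequences} (see \cite[Chapter 10]{AlloucheShallit}).

\subsection{Independent fields and curves of genus at least two}

Let $K\subset K_1,K_2$ be subfields of a common field. We call $K_1$ and $K_2$ \emph{independent over $K$} if one, and hence every, transcendence basis of $K_1/K$ remains algebraically independent over $K_2$. The next lemma is a standard rigidity statement. We include the proof to make clear that it holds in every characteristic.

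\begin{lemma}\label{lem:rigid}
Suppose that $K$, $K_1$, and $K_2$ are algebraically closed and that $K_1$ and $K_2$ are independent over $K$. If $\cC$ is a smooth projective curve of genus at least two over $K$, then
\[
\cC(K_1K_2)=\cC(K_1)\cup\cC(K_2).
\]
\end{lemma}

\begin{proof}
A point of $\cC(K_1K_2)$ is defined over $K(Z_1)K(Z_2)$, where $Z_i$ is a variety over $K$ with $K(Z_i)\subset K_i$. Since $K$ is algebraically closed, independence shows that this compositum is $K(Z_1\times Z_2)$. The point is thus a rational map $\varphi$ from $Z_1\times Z_2$ to $\cC$. Embed $\cC$ in its Jacobian. By a theorem of Weil \cite[Chapter II, \S1, Theorem 3]{Lang}, a rational map from a product to an abelian variety has the form
\[
\varphi(z_1,z_2)=\varphi_1(z_1)+\varphi_2(z_2).
\]
Let $Y_i$ be the closure of the image of $\varphi_i$, so that $Y_1+Y_2\subset\cC$. If both $Y_i$ had positive dimension, then $Y_1+y=\cC$ for all $y\in Y_2(K)$, and $\cC$ would be stable under infinitely many translations. This is impossible, since a curve of genus at least two has finitely many automorphisms \cite{Schmid}. Hence $\varphi_1$ or $\varphi_2$ is constant.
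\end{proof}

\subsection{The $j$-function modulo $\ell$}

With $q=e^{2\pi i\tau}$, let $\eta(\tau):=q^{1/24}/P(q)$ and $\Delta:=\eta^{24}$. Let $E_k$ be the Eisenstein series of weight $k$ with constant term $1$, and let $j:=E_4^3/\Delta=q^{-1}+744+\cdots$. We use the same letters for the reductions of these series modulo $\ell$.

For a prime $M$, the \emph{modular polynomial} $\Phi_M(U,V)\in\Z[U,V]$ is monic of degree $M+1$ in each variable and satisfies $\Phi_M(j(q),j(q^M))=0$. The \emph{gonality} of a curve, or of its function field, is the least degree of a non-constant rational function on it. Part (1) of the following lemma is due to Igusa \cite{Igusa}; for parts (2) and (3) see Poonen \cite[Theorem 1.3 and Proposition A.1]{Poonen}.

\begin{lemma}\label{lem:X0}
Let $\kappa$ be an algebraically closed field of characteristic $\ell$.
\begin{enumerate}
\item For a prime $M\neq\ell$, the polynomial $\Phi_M$ is irreducible over $\kappa$ and defines a plane model of $X_0(M)$.
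\item The gonality of $X_0(M)$ over $\kappa$ tends to infinity with $M$.
\item If $\cC'\to\cC$ is a non-constant map of curves over $\kappa$, then the gonality of $\cC$ is at most that of $\cC'$.
\end{enumerate}
\end{lemma}

We next prove a quantitative form of Voloch's theorem \cite{Voloch}.

\begin{lemma}\label{lem:measure}
For every $b\in\N$ there is a constant $c_b$, depending also on $\ell$, such that every non-zero $Q\in\overline{\F}[q,U]$ with $\deg_UQ\leq b$ satisfies
\[
\ord Q(q,j)\leq c_b\left(\deg_qQ+1\right).
\]
In particular, $j$ is transcendental over $\F(q)$.
\end{lemma}

\begin{proof}
A factor of $Q$ which does not involve $U$ has order at most its degree, and at most $b$ irreducible factors involve $U$. We may therefore assume that $Q$ is irreducible with $\deg_UQ=b\geq1$. Since $\ord(j-c)=-1$ for $c\in\overline{\F}$, we may also assume that $a:=\deg_qQ\geq1$. Fix a prime $M\neq\ell$ and set
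\[
R(q):=\operatorname{Res}_U\Big(Q(q,U),\operatorname{Res}_V\big(Q(q^M,V),\Phi_M(U,V)\big)\Big)\in\overline{\F}[q].
\]

We claim that $R\neq0$. Otherwise there are $x$ and $y$, algebraic over $\overline{\F}(q)$, with
\[
Q(q,x)=Q(q^M,y)=\Phi_M(x,y)=0.
\]
Both are non-constant, because $Q$ is irreducible and $a\geq1$. For non-constant $z\in L:=\overline{\F}(q,x,y)$, put $D(z):=[L:\overline{\F}(z)]$. The irreducibility of $Q$ gives
\[
D(x)=\frac abD(q),\qquad D(y)=\frac abD(q^M)=MD(x).
\]
However, Lemma \ref{lem:X0} (1) gives $D(x)=D(y)$. This proves the claim.

The Sylvester determinants show that $\deg R\leq ab(M+1)^2$ and that
\[
R(q)=A_1Q(q,U)+A_2Q(q^M,V)+A_3\Phi_M(U,V),
\]
where the $A_i\in\overline{\F}[q,U,V]$ have degrees in $U$ and $V$ bounded in terms of $b$ and $M$. Let $\mu:=\ord Q(q,j)$, which we may assume lies in $[0,\infty]$. Substituting $U=j(q)$ and $V=j(q^M)$, we obtain $\deg R\geq\ord R\geq\mu-O_{b,M}(1)$, as required.
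\end{proof}

The last lemma of this section takes us from characteristic zero to characteristic $\ell$.

\begin{lemma}\label{lem:reduction}
Let $g\in\Z((q))$, and suppose that $g\Delta^w$ is algebraic over $\C(j)$ for some $w\in\Z$. If the reduction $\overline g\in\F_\ell((q))$ is non-constant, then it is algebraic over $\F_\ell(j)$ and transcendental over $\F_\ell(q)$.
\end{lemma}

\begin{proof}
Let $h$ be a Laurent series with $\ell$-integral rational coefficients which is algebraic over $\C(j)$. A relation $Q(j,h)=0$ amounts to a system of linear equations with rational coefficients for the coefficients of $Q$. We may hence take $Q\in\Z[U,V]$ with content $1$, and reduction shows that $\overline h$ is algebraic over $\F_\ell(j)$.

Put $k:=\ell-1$ if $\ell\geq5$ and $k:=4$ otherwise, so that $E_k\equiv1\pmod\ell$. Taking $h=E_k^{12}/\Delta^k$, we find that $\Delta$ is algebraic over $\F_\ell(j)$. Taking $h=g\Delta^w$, we find the same for $\overline g$. A non-constant element of $\F_\ell((q))$ is transcendental over $\F_\ell$, so $j$ is in turn algebraic over $\F_\ell(\overline g)$. The last assertion now follows from Lemma \ref{lem:measure}.
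\end{proof}

\section{Series with few blocks and the definition of the limit field}\label{sec:limit}

This section is devoted to the following theorem, in which $F$ is not assumed to be modular.

\begin{theorem}\label{thm:fields}
Suppose that $F\in\F[[q]]$ does not have superlinear complexity. Then there exist an algebraically closed field containing $\F((q))$ and algebraically closed subfields $K\subset K_1,K_2$ of it with the following properties:
\begin{enumerate}
\item We have $\F(q)\subset K$, and $K_1$ and $K_2$ are independent over $K$.
\item For every $M\in\N$, we have $F(q^M)\in K_1K_2$.
\item The series $j$ lies in neither $K_1$ nor $K_2$.
\end{enumerate}
\end{theorem}

The bilinear expression behind part (2) is obtained in Section \ref{sec:decomp}. The fields are defined in Section \ref{sec:def}, and their independence is shown in Section \ref{sec:indep}.

\subsection{A decomposition of series with few blocks}\label{sec:decomp}

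\begin{proposition}\label{prop:decomp}
Let $C,N\in\N$ with $N\geq2$, and put $d:=12C$. Suppose that $F\in\F[[q]]$ is not eventually periodic and that $B_F(N)\leq CN$. Then
\[
F=R_0+\sum_{a=1}^dR_aG_a,
\]
where each $R_a$ is a quotient of polynomials in $\F[q]$ of degree $O_C(N)$, and each $G_a$ is a finite or infinite sum $\sum_{k\geq1}q^{s_{a,k}}$ with integers $s_{a,k}\geq\frac{kN}{4}$.
\end{proposition}

\begin{proof}
The function $B_F$ is non-decreasing, and there are at least $\frac N3$ integers $n$ with $\frac N2\leq n<N$. We may thus choose one with $B_F(n+1)-B_F(n)\leq3C$. Call a block of length $n$ \emph{special} if it is followed in $F$ by at least two different letters. If $e(u)$ is the number of letters which follow the block $u$, then
\[
\sum_{u\text{ special}}(e(u)-1)=B_F(n+1)-B_F(n).
\]
Hence the set $\mathcal W$ of blocks of length $n+1$ in $F$ which begin with a special block has at most $6C$ elements.

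Among any $B_F(n)+1$ consecutive positions, at least one carries a special block. Otherwise two of them, say $s<s'$, would carry the same block, and each block from $s$ to $s'$ would determine its successor. Then $F$ would be periodic from $s$ on. The positions $t_0<t_1<\cdots$ of the special blocks therefore satisfy $t_0\leq CN$ and $t_{k+1}-t_k\leq CN+1$.

The block $w\in\mathcal W$ at $t_k$ determines the block of length $n$ at $t_k+1$, and then every further block up to the next special one. So $w$ determines $t_{k+1}-t_k$ and the coefficients at $t_k,\dots,t_{k+1}-1$. Let $O_w$ be the set of positions at which $w$ occurs. These sets partition $\{t_0,t_1,\dots\}$, and we conclude that
\begin{equation}\label{eqn:firstdecomp}
F=W+\sum_{w\in\mathcal W}W_w\sum_{s\in O_w}q^s
\end{equation}
with polynomials $W$ and $W_w$ of degree at most $CN$.

Now fix $w\in\mathcal W$ and let $\pi\leq N$ be its least period. With $O_w^\pm:=\{s\in O_w:s\pm\pi\notin O_w\}$, we have
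\begin{equation}\label{eqn:telescope}
\left(1-q^\pi\right)\sum_{s\in O_w}q^s=\sum_{s\in O_w^-}q^s-q^\pi\sum_{s\in O_w^+}q^s.
\end{equation}
By Lemma \ref{lem:period}, distinct elements of $O_w^+$ differ by more than $\frac{n+1}2>\frac N4$, and so do distinct elements of $O_w^-$. Insert \eqref{eqn:telescope} into \eqref{eqn:firstdecomp}. This produces at most $12C$ series, each with at most one exponent below $\frac N4$. We move these initial terms, together with $W$, into $R_0$. The $k$-th remaining exponent of each series is at least $\frac{kN}4$, and we add zero terms if fewer than $d$ series occur.
\end{proof}

\subsection{Definition of the limit field}\label{sec:def}

Let $F$ be as in Theorem \ref{thm:fields}. There are $C\in\N$ and integers $N_i\geq2$ and $X_i$ with
\[
N_i\to\infty,\qquad \frac{X_i}{N_i}\to\infty,\qquad B_F(N_i,X_i)\leq CN_i.
\]
Let $F_i$ consist of the first $X_i$ coefficients of $F$, followed by a Sturmian sequence. Then $F_i$ is not eventually periodic. Fewer than $N_i$ of its blocks of length $N_i$ meet both parts, so $B_{F_i}(N_i)\leq(C+2)N_i$. Proposition \ref{prop:decomp} gives
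\begin{equation}\label{eqn:Fi}
F_i=R_{0,i}+\sum_{a=1}^dR_{a,i}G_{a,i},\qquad G_{a,i}=\sum_{k=1}^\infty q^{s_{a,k,i}},\qquad s_{a,k,i}\geq\frac{kN_i}4,
\end{equation}
where $d$ does not depend on $i$. Here a missing term is written as $q^\infty:=0$.

To pass to the limit in \eqref{eqn:Fi}, we use the construction underlying Robinson's field of asymptotic numbers \cite{LightstoneRobinson}. Fix a non-principal ultrafilter on the set of indices $i$. In the rest of this section, ``$\lim$'' and ``almost all $i$'' refer to this ultrafilter. For a sequence $x=(x_i)$ in $\F((q))$, set
\[
v(x):=\lim\frac{\ord x_i}{N_i}\in[-\infty,\infty].
\]
The sequences with $v(x)>-\infty$ form a ring, and those with $v(x)=\infty$ form an ideal in it. Let $\Omega$ be the quotient. If $v(x)$ is finite, then $x_i\neq0$ for almost all $i$, and the $x_i^{-1}$ define an inverse of $x$. Hence $\Omega$ is a field, and $v$ is a real-valued valuation on it. Constant sequences embed $\F((q))$ in $\Omega$, and $v$ is trivial on this subfield.

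Let $\cP\subset\Omega$ be the ring of classes of sequences of polynomials $x_i\in\F[q]$ with $\lim\frac{\deg x_i}{N_i}<\infty$. The order of a non-zero polynomial is at most its degree. For such a sequence we thus have $v(x)\geq0$ and
\begin{equation}\label{eqn:Liouville}
v(x)\leq\lim\frac{\deg x_i}{N_i}\qquad\text{unless }x_i=0\text{ for almost all }i.
\end{equation}

Let $\Gamma$ be the group of integer sequences $\gamma=(\gamma_i)$ for which $\overline\gamma:=\lim\frac{\gamma_i}{N_i}$ is finite, where we identify sequences that agree for almost all $i$. It contains $\Z$. Each $\gamma\in\Gamma$ defines an element $q^\gamma\in\Omega$ with $v(q^\gamma)=\overline\gamma$.

\begin{lemma}\label{lem:monomials}
A non-trivial $\F$-linear combination of the elements $q^\gamma j^e$, over distinct pairs $(\gamma,e)\in\Gamma\times\N_0$, has valuation equal to the least $\overline\gamma$ that occurs in it. In particular, it is non-zero.
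\end{lemma}

\begin{proof}
Group the terms according to the class of $\gamma$ in $\Gamma/\Z$, on which $\overline\gamma$ is constant. The combination becomes $\sum_aq^{\gamma_a}f_a$, where the $\gamma_a$ are distinct modulo $\Z$ and each $f_a$ is a non-trivial polynomial in $q^{\pm1}$ and $j$. By Lemma \ref{lem:measure}, $f_a\neq0$ in $\F((q))$. The elements $\gamma_a+\ord f_a$ of $\Gamma$ are distinct, so for almost all $i$ the summands have distinct orders. The order of their sum is then the least of these orders.
\end{proof}

Let $S\subset\Gamma$ be the additive monoid generated by those sequences $s_{a,k}:=(s_{a,k,i})_i$ for which $\lim\frac{s_{a,k,i}}{N_i}$ is finite. Let $\F[S]\subset\cP$ be the $\F$-span of the $q^\gamma$ with $\gamma\in S$, and let $K_0$ be its field of fractions. Finally, let $\cR$ be the closure of $\F[S]$ in $\Omega$ with respect to $v$. This is a ring on which $v\geq0$. Inside an algebraic closure of $\Omega$, we define
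\begin{equation}\label{eqn:fields}
K:=\overline{K_0(q)},\qquad K_1:=\overline{\operatorname{Frac}\cP},\qquad K_2:=\overline{\operatorname{Frac}\cR[q]},
\end{equation}
where the bars denote algebraic closures.

\subsection{Independence of the two fields}\label{sec:indep}

The only property of $S$ that we use is its slow growth. For $T\geq0$, put $\nu(T):=\#\{\gamma\in S:\overline\gamma\leq T\}$.

\begin{lemma}\label{lem:growth}
The numbers $\nu(T)$ are finite, and for every $H>0$ there exists $T\geq0$ such that
\[
\nu(T+H)<\frac32\nu(T).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:Fi}, each $\gamma$ counted by $\nu(T)$ is a sum $\sum_{a,k}e_{a,k}s_{a,k}$ with $e_{a,k}\in\N_0$ and $\sum_{a,k}ke_{a,k}\leq4T$. Thus
\[
1\leq\nu(T)\leq x^{-4T}P(x)^d\qquad\text{for every real }0<x<1.
\]
If the claim failed, then $\nu(nH)\geq(\frac32)^n$ for all $n\in\N$. This contradicts the upper bound when $x^{-4H}<\frac32$.
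\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{prop:indep}
If $x_1,\dots,x_t\in\cP$ are algebraically independent over $K_0$, then they are algebraically independent over $\operatorname{Frac}\cR$.
\end{proposition}

\begin{proof}
Write $x=(x_1,\dots,x_t)$ and $Y=(Y_1,\dots,Y_t)$. Suppose that $\Lambda(x)=0$ for a non-zero polynomial $\Lambda\in\cR[Y]$ of total degree $e$. For $A\in\Omega[Y]$, let $w(A)$ be the least valuation of a coefficient of $A$. By Gauss' lemma, $w(AA')=w(A)+w(A')$. Since $v\geq0$ on $\cP$, we also have $v(A(x))\geq w(A)$.

Choose $b>0$ such that $x_1,\dots,x_t$ are represented by polynomials of degree at most $bN_i$. Let $h(\delta):=\binom{\delta+t}{t}$ be the number of monomials in $Y$ of degree at most $\delta$. We first fix $\delta\in\N$ with $h(\delta+e)<\frac43h(\delta)$. We then put $H:=b\delta+w(\Lambda)$ and take $T$ from Lemma \ref{lem:growth}.

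Let $\mathcal A$ be the $\F$-span of the $q^\gamma Y^\alpha$ with $\gamma\in S$, $\overline\gamma\leq T$, and $\deg Y^\alpha\leq\delta$. By Lemma \ref{lem:monomials}, it has dimension $\nu(T)h(\delta)$, and
\begin{equation}\label{eqn:wA}
w(A)\leq T\qquad\text{for }0\neq A\in\mathcal A.
\end{equation}
For $A_0,A_1\in\mathcal A$, the polynomial $A_0+A_1\Lambda$ has degree at most $\delta+e$ and coefficients in $\cR$. The quotient of $\cR$ by the elements of valuation greater than $T+H$ has dimension at most $\nu(T+H)$ over $\F$. Since
\[
\nu(T+H)h(\delta+e)<2\nu(T)h(\delta)=\dim(\mathcal A\times\mathcal A),
\]
there is a pair $(A_0,A_1)\neq(0,0)$ with
\begin{equation}\label{eqn:auxiliary}
w(A_0+A_1\Lambda)>T+b\delta+w(\Lambda).
\end{equation}

Evaluating at $x$ and using $\Lambda(x)=0$ and $w(\Lambda)\geq0$, we obtain $v(A_0(x))>T+b\delta$. On the other hand, $A_0(x)$ is represented by polynomials whose degrees, divided by $N_i$, have limit at most $T+b\delta$. Hence $A_0(x)=0$ by \eqref{eqn:Liouville}. As $A_0\in K_0[Y]$, the hypothesis forces $A_0=0$. Then $A_1\neq0$, and \eqref{eqn:wA} gives $w(A_1\Lambda)\leq T+w(\Lambda)$. This contradicts \eqref{eqn:auxiliary}.
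\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
We check the three properties for the fields in \eqref{eqn:fields}.

(1) Choose a transcendence basis $\mathcal T\subset\cP$ of $\operatorname{Frac}\cP$ over $K_0(q)$. Apply Proposition \ref{prop:indep} to the finite subsets of $\mathcal T\cup\{q\}$ if $q$ is transcendental over $K_0$, and to those of $\mathcal T$ otherwise. In both cases $\mathcal T$ is algebraically independent over $\operatorname{Frac}\cR[q]$, and hence over $K_2$.

(2) Replace $q$ by $q^M$ in \eqref{eqn:Fi} and pass to $\Omega$. Since $X_i/N_i\to\infty$, the left-hand side becomes $F(q^M)$. By \eqref{eqn:Liouville}, the denominators of the $R_{a,i}(q^M)$ define non-zero elements of $\cP$, so these rational functions define elements of $K_1$. For every $n\in\N$, the class of $(G_{a,i}(q^M))_i$ differs from the class of its first $n$ terms by an element of valuation at least $\frac n4$. Each of these terms is either $0$ or $q^{Ms_{a,k}}\in\F[S]$. So the class lies in $\cR\subset K_2$.

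(3) If $j\in K_1$, then $\sum_{e=0}^bc_ej^e=0$ with $c_e\in\cP$ not all zero. For almost all $i$, representatives of the $c_e$ give a non-zero polynomial $Q_i\in\F[q,U]$ with $\deg_UQ_i\leq b$ and $\deg_qQ_i=O(N_i)$. By Lemma \ref{lem:measure}, $\ord Q_i(q,j)=O(N_i)$. Thus $\sum_ec_ej^e$ has finite valuation, which is absurd.

If $j\in K_2$, then the same kind of relation holds with $c_e\in\cR[q]$. Let $T:=\min_ev(c_e)$. Choose finite $\F$-linear combinations $c_e'$ of the $q^\gamma$, $\gamma\in\Gamma$, with $v(c_e-c_e')>T$. Then $\min_ev(c_e')=T$, and Lemma \ref{lem:monomials} shows that $\sum_ec_e'j^e$ has valuation $T$. But this sum equals $\sum_e(c_e'-c_e)j^e$, whose valuation exceeds $T$ because $v(j)=0$.
\end{proof}

\section{Series algebraic over $\F(q,j)$ and the proof of Theorem \ref{thm:main}}\label{sec:proof}

We now bring in modularity. It supplies the curve to which Lemma \ref{lem:rigid} is applied.

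\begin{lemma}\label{lem:genus}
Let $F\in\F[[q]]$ be algebraic over $\F(q,j)$ and transcendental over $\F(q)$. Let $\kappa$ be the algebraic closure of $\F(q)$ in an algebraically closed field containing $\F((q))$. Then $j$ is algebraic over $\F(q,F)$, and for every sufficiently large prime $M$ the field $\kappa(F(q),F(q^M))$ is the function field of a curve of genus at least two over $\kappa$.
\end{lemma}

\begin{proof}
The field $\F(q,F,j)$ has transcendence degree one over $\F(q)$, so it has finite degree $e$ over $\F(q,F)$. Write $F_M:=F(q^M)$ and $j_M:=j(q^M)$. Substituting $q^M$ for $q$ shows that $F_M$ is algebraic over $\F(q,j_M)$ and that $j_M$ has degree at most $e$ over $\F(q,F_M)$. Since $\Phi_M(j,j_M)=0$, the field
\[
L:=\kappa(F,F_M,j,j_M)
\]
has transcendence degree one over $\kappa$, and $[L:\kappa(F,F_M)]\leq e^2$.

Suppose that $\kappa(F,F_M)$ has genus at most one. Then it has gonality at most two, so $L$ has gonality at most $2e^2$. For $M\neq\ell$, the subfield $\kappa(j,j_M)$ is the function field of $X_0(M)$ by Lemma \ref{lem:X0} (1) and Lemma \ref{lem:measure}. Parts (2) and (3) of Lemma \ref{lem:X0} now bound $M$.
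\end{proof}

This leads to the following classification.

\begin{theorem}\label{thm:classification}
Suppose that $F\in\F[[q]]$ is algebraic over $\F(q,j)$. Then the following are equivalent:
\begin{enumerate}
\item The series $F$ is algebraic over $\F(q)$.
\item We have $B_F(N)=O(N)$.
\item The series $F$ does not have superlinear complexity.
\end{enumerate}
\end{theorem}

\begin{proof}
The coefficients of an algebraic series form an $\ell$-automatic sequence \cite{Christol}, and automatic sequences satisfy $B(N)=O(N)$ \cite{Cobham}. Hence (1) implies (2), and clearly (2) implies (3).

Assume that (3) holds and that (1) fails. Let $K$, $K_1$, and $K_2$ be given by Theorem \ref{thm:fields}, and let $\kappa\subset K$ be the algebraic closure of $\F(q)$. By Lemma \ref{lem:genus}, there are a prime $M$ and a smooth projective curve $\cC$ over $\kappa$, of genus at least two, such that
\[
\kappa(\cC)=\kappa\left(F(q),F(q^M)\right).
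\]
By Theorem \ref{thm:fields} (2), this field is contained in $K_1K_2$, and the inclusion defines a point of $\cC(K_1K_2)$. By Theorem \ref{thm:fields} (1) and Lemma \ref{lem:rigid}, applied to the base change of $\cC$ to $K$, the point is defined over $K_1$ or over $K_2$. Thus $F$ lies in one of these two fields. Both are algebraically closed and contain $\F(q)$, and $j$ is algebraic over $\F(q,F)$. So $j\in K_1$ or $j\in K_2$, contrary to Theorem \ref{thm:fields} (3).
\end{proof}

\begin{remark}
For $F=P$ one can do without gonality. Indeed,
\[
j=\frac{(1+256u)^3}{u},\qquad\text{where }u:=\frac{\Delta(2\tau)}{\Delta(\tau)}=\frac{qP(q)^{24}}{P(q^2)^{24}}.
\]
Theorem \ref{thm:fields} (2) therefore places $j(q)$ and $j(q^M)$ in $K_1K_2$, and Lemma \ref{lem:rigid} applies directly to $X_0(M)$ for any prime $M\geq23$ different from $\ell$.
\end{remark}

It remains to specialize Theorem \ref{thm:classification}.

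\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with part (3). A suitable power $g=f^e$ has trivial multiplier and weight $12w$ with $w\in\Z$. Then $g\Delta^{-w}$ is a modular function on a subgroup of finite index, so it is algebraic over $\C(j)$. As $\overline f$ is non-constant, so is $\overline g$. By Lemma \ref{lem:reduction}, $\overline f$ is algebraic over $\F_\ell(j)$ and transcendental over $\F_\ell(q)$. The series $\sum_{n\geq0}a(n)q^n$ differs from $f$ by a Laurent polynomial, so its reduction has superlinear complexity by Theorem \ref{thm:classification}.

For part (2), assume that $m$ does not divide all of the numbers $p(tn+r)$. Then there is a prime $\ell$ such that $\ell^{c+1}\mid m$, where $\ell^c$ is the largest power of $\ell$ dividing all of them. The series
\[
F:=\ell^{-c}\sum_{n=0}^\infty p(tn+r)q^n\in\Z[[q]]
\]
is non-zero modulo $\ell$, and $p(tn+r)\bmod m$ determines its $n$-th coefficient modulo $\ell$. It thus suffices to show that $\overline F\in\F_\ell[[q]]$ has superlinear complexity. By orthogonality of additive characters,
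\[
\ell^cq^{\frac{24r-1}{24t}}F\,\eta(\tau)=\frac1t\sum_{b=0}^{t-1}e^{-\frac{2\pi ib(24r-1)}{24t}}\frac{\eta(\tau)}{\eta\left(\frac{\tau+b}{t}\right)}.
\]
The $24$-th power of each quotient on the right is a modular function, so the right-hand side is algebraic over $\C(j)$. Raising to the power $24t$, we see that $g\Delta^t$ is algebraic over $\C(j)$, where
\[
g:=q^{24r-1}F^{24t}\in\Z((q)).
\]
Since $\ord\overline g\equiv-1\pmod{24}$, the reduction $\overline g$ is non-constant. By Lemma \ref{lem:reduction}, $\overline F$ is therefore algebraic over $\F_\ell(q,j)$ and transcendental over $\F_\ell(q)$, and Theorem \ref{thm:classification} applies. The last sentence of part (2) follows from Radu's theorem \cite{Radu} that $p(n)$ does not vanish identically modulo $2$ or modulo $3$ on any arithmetic progression.

Part (1) is the case $t=1$, $r=0$ of part (2), because $p(0)=1$.
\end{proof}

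\end{document}
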